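# The Eigenvalue Path Conjecture for Piecewise-Smooth, Continuous Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** When an equilibrium of a piecewise-smooth, continuous flow meets a switching manifold, its Jacobian jumps between two matrices. It has been conjectured that a bifurcation occurs exactly when the eigenvalue path, formed by the spectra of their convex combinations, meets the imaginary axis. We settle this conjecture in every dimension $N$. An intersection is necessary for a bifurcation if and only if $N\le3$, and sufficient if and only if $N\le2$. We also prove a corrected criterion that is valid for all $N$: there is no bifurcation if the path misses the origin and either is real or has damping ratio at least $1/2$. The second condition yields a version of Kalman's conjecture that holds in every dimension.

## 1. Introduction

A vector field is *piecewise-smooth and continuous* (PWSC) if it consists of smooth pieces that agree along *switching manifolds*. As a parameter varies, an equilibrium may collide with such a manifold. Its eigenvalues then jump, and the usual test for a bifurcation does not apply [1, 2].

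Leine and Nijmeijer [3, 4] proposed to bridge the jump by interpolating linearly between the two Jacobians. The eigenvalues of the interpolating matrices form the *eigenvalue path*. In their review, Simpson and Meiss [1, §3] record the conjecture that a bifurcation occurs precisely when this path meets the imaginary axis. They also note that, in examples, more intersections go with more complicated bifurcations. Such a criterion would be valuable because no general center manifold reduction is available.

Planar collisions have been classified [1, 5]. In higher dimensions, asymptotic stability at the collision guarantees a nearby attracting set [6], but does not identify it. Moreover, two Hurwitz matrices (matrices with spectrum in the open left half-plane) can combine to give an unstable equilibrium [7].

The closest results come from control theory. Kalman [8] conjectured that a linear system with one scalar nonlinearity is globally stable if every slope of the nonlinearity gives a Hurwitz matrix. Barabanov [9] proved this for $N\le3$, and it is false for $N\ge4$ [9–11]. The classical counterexamples use cubic, relay or saturation nonlinearities. None of these is the local model of a collision, which has a single corner. In higher dimensions the standard tool is the multiplier test of O'Shea, Zames and Falb [12, 13]. A multiplier must be found for each system, and one need not exist [14]. For saddles there is a version of the circle criterion [15].

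In this paper we obtain the following resolution of the conjecture.

| | $N\le2$ | $N=3$ | $N\ge4$ |
|---|---|---|---|
| bifurcation $\Rightarrow$ intersection | true | true | false |
| intersection $\Rightarrow$ bifurcation | true | false | false |

The planar column agrees with the known classification, and for piecewise-linear sinks the first entry for $N=3$ follows from [9]. Our proof also covers saddles and nonlinear terms. Both failures occur on open sets of systems. We further show that the location of the path alone can guarantee a multiplier, with no restriction on $N$.

In the next section we set up the equations and state the results. Section 3 proves the criteria that exclude bifurcations. Counterexamples to the two implications are given in §4 and §5.

## 2. Local Framework

Let $x\in\mathbb R^N$ and $s=e_1^{\sf T}x$, and consider

$$
\dot x=f(x;\mu)=\begin{cases}f^{(L)}(x;\mu),&s\le0,\\ f^{(R)}(x;\mu),&s\ge0,\end{cases}
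\qquad f^{(i)}(x;\mu)=\mu b+A_ix+o(|x|+|\mu|). \tag{1}
$$

The two pieces are $C^1$ in $(x,\mu)$ and agree on $s=0$. Hence $A_R=A_L+ue_1^{\sf T}$ for some $u\in\mathbb R^N$. The eigenvalue path is

$$
\Lambda=\bigcup_{0\le\sigma\le1}\operatorname{spec}A_\sigma,\qquad A_\sigma=(1-\sigma)A_L+\sigma A_R .
$$

Since $A_R-A_L$ has rank at most one, the characteristic polynomials satisfy $p_\sigma=(1-\sigma)p_L+\sigma p_R$. Put

$$
H(\lambda)=\frac{p_R(\lambda)}{p_L(\lambda)}=1-e_1^{\sf T}(\lambda I-A_L)^{-1}u .
$$

Then

$$
\lambda\notin\Lambda\quad\Longrightarrow\quad H(\lambda)\in\mathbb C\setminus(-\infty,0]. \tag{2}
$$

The collision at $\mu=0$ is *nondegenerate* if $A_L$ and $A_R$ are hyperbolic and $\varrho^{\sf T}b\neq0$, where $\varrho^{\sf T}=e_1^{\sf T}\operatorname{adj}(A_L)$. Each $f^{(i)}$ then has an equilibrium with first component $-\mu\,\varrho^{\sf T}b/\det A_i+o(\mu)$, which is admissible for one sign of $\mu$.

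In [1], "no bifurcation" means that no invariant set is created. Accordingly, we call the collision *trivial* if the origin has a neighborhood $U$ such that, for all small $|\mu|$, exactly one complete orbit lies in $U$ and this orbit is an equilibrium. Otherwise we say that a *bifurcation* occurs. By Theorem 3(i) below, this includes every change of stability.

**Theorem 1 (Trivial Collisions).** *Suppose that the collision is nondegenerate, that $\Lambda$ misses the imaginary axis, and that one of the following holds:*

- *(a) $N\le3$;*
- *(b) $\Lambda\subset\mathbb R$;*
- *(c) $\Lambda$ or $-\Lambda$ lies in the sector $\mathcal S=\{\lambda\ne0:\operatorname{Re}\lambda\le-\tfrac12|\lambda|\}$.*

*Then the collision is trivial. More precisely, there are a ball $U$ about the origin and constants $K,\gamma>0$ such that, for all small $|\mu|$, there is an equilibrium $x^*(\mu)\in U$, and $y=x-x^*(\mu)$ obeys*

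$$
|y(t)|\le K\big(e^{-\gamma(t-t_0)}|y(t_0)|+e^{-\gamma(t_1-t)}|y(t_1)|\big),\qquad t_0\le t\le t_1, \tag{3}
$$

*along every orbit segment $x([t_0,t_1])\subset U$. If $A_L$ and $A_R$ are Hurwitz, then $x^*(\mu)$ is exponentially stable, with constants and a neighborhood of attraction that are independent of $\mu$, including $\mu=0$.*

**Theorem 2 (Bifurcation without Intersection).** *For each $N\ge4$ there is a nonempty open set of triples $(A_L,u,b)$ for which $\Lambda$ lies in the open left half-plane, the collision is nondegenerate, and every system (1) with these linear terms has an attracting periodic orbit of size $O(\mu)$ for all small $\mu>0$.*

**Theorem 3 (Intersections).**

- *(i) A nondegenerate collision is a bifurcation if $A_L$ and $A_R$ have different numbers of unstable eigenvalues. For $N\le2$ this is the case whenever $\Lambda$ meets the imaginary axis.*
- *(ii) For each $N\ge3$ there is a nonempty open set of pairs $(A_L,u)$ for which $A_L$ and $A_R$ are Hurwitz, the path crosses the positive imaginary half-axis transversally $2\lfloor(N-1)/2\rfloor$ times, and every nondegenerate collision satisfies all the conclusions of Theorem 1.*

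The number in (ii) is the largest possible for two Hurwitz matrices whose path has only transversal intersections.

The proof of Theorem 1 applies to more general nonlinearities. Let $\mathcal K$ be the set of nondecreasing, $1$-Lipschitz functions $\phi:\mathbb R\to\mathbb R$ with $\phi(0)=0$, and consider

$$
\dot y=A_Ly+u\,\phi(e_1^{\sf T}y). \tag{4}
$$

**Corollary 4 (Kalman's Conjecture with Damping).** *In any dimension, if $\Lambda\subset\mathcal S$, then the origin of (4) is globally exponentially stable for every $\phi\in\mathcal K$.*

## 3. Trivial Collisions

### Reduction to bounded solutions

Write $s^+=\max(s,0)$. Seen from an equilibrium with first component $c$, the corner of (1) becomes $\phi_c(s)=(s+c)^+-c^+$. Let $\mathcal K_0\subset\mathcal K$ consist of these functions and their limits $\phi_{-\infty}(s)=0$ and $\phi_\infty(s)=s$. Both $\mathcal K$ and $\mathcal K_0$ are compact under locally uniform convergence and invariant under the scalings $\phi\mapsto\phi(r\,\cdot)/r$, $r>0$.

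For $\mathcal F=\mathcal K$ or $\mathcal K_0$, call $(A_L,u)$ *$\mathcal F$-rigid* if, for every $\phi\in\mathcal F$, the only solution of (4) that is bounded on $\mathbb R$ is $y=0$.

**Lemma 5.** *If $(A_L,u)$ is $\mathcal F$-rigid, there are $\delta,K,\gamma>0$ such that (3) holds for every $C^1$ function $y$ on $[t_0,t_1]$ that satisfies*

$$
|\dot y-A_Ly-u\,\phi(e_1^{\sf T}y)|\le\delta|y| \tag{5}
$$

*for some $\phi\in\mathcal F$.*

*Proof.* We claim that there are $T>0$ and $\delta\in(0,1]$ for which (5) implies

$$
|y(t)|\le\tfrac12\max_{|t'-t|\le T}|y(t')|\quad\text{whenever }[t-T,t+T]\subset[t_0,t_1]. \tag{6}
$$

Otherwise take $T=n$ and $\delta=1/n$. After translating and scaling, we obtain solutions $y_n$ of (5), with $\phi_n\in\mathcal F$, such that $|y_n|\le1$ on $[-n,n]$ and $|y_n(0)|>\frac12$. By the Arzelà–Ascoli theorem, a subsequence converges to a nonzero bounded solution of (4) for some $\phi\in\mathcal F$. This contradicts rigidity.

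Now $|\dot y|\le\ell|y|$ with $\ell=\|A_L\|+|u|+1$, so we may assume that $y$ never vanishes. Choose $\gamma>0$ with $e^{\gamma T}<2$, and let $\rho(t)$ be the expression in parentheses in (3). We have $\rho(t')\le e^{\gamma T}\rho(t)$ for $|t'-t|\le T$. By (6), the maximum of $|y|/\rho$ is therefore attained within $T$ of an endpoint. There Gronwall's inequality bounds it by $K=e^{(\ell+\gamma)T}$. ∎

**Lemma 6.** *Suppose that $(A_L,u)$ is $\mathcal K_0$-rigid and $\det A_L\det A_R>0$. Then the conclusions of Theorem 1 hold for every nondegenerate collision whose matrices are sufficiently close to $A_L$ and $A_R$.*

*Proof.* Let $P(x)=A_Lx+us^+$. The first component of $A_L^{-1}P(x)=x+A_L^{-1}u\,s^+$ depends only on $s$, with positive slopes $1$ and $\det A_R/\det A_L$. Hence $P$ has a Lipschitz inverse.

Write $f=P+g$. Then $g(0;\mu)\to0$ as $\mu\to0$. The Lipschitz constant of $g(\cdot\,;\mu)$ on an open ball $U$ about the origin is as small as we please, provided that $U$, $|\mu|$ and the change in the matrices are small. The contraction $x\mapsto P^{-1}(-g(x;\mu))$ therefore gives an equilibrium $x^*(\mu)$ that tends to $0$ with $\mu$.

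In $U$, the difference $y=x-x^*$ satisfies (5) with $\phi=\phi_c$ and $c=e_1^{\sf T}x^*$. This gives (3). Triviality follows on letting $t_0\to-\infty$ and $t_1\to\infty$.

Now suppose that both matrices are Hurwitz and $\mu\ne0$, so that $x^*$ is a sink off the switching manifold. Fix $r>0$ so that the ball of radius $2Kr$ about $x^*$ lies in $U$ for all small $\mu$. Within the ball $|y|<r$, consider the points whose forward orbits stay in $U$ and tend to $x^*$. This set is nonempty and open. By (3) with $t_1\to\infty$, it equals the set of points for which

$$
|y(t)|\le Ke^{-\gamma t}|y(0)|\quad\text{for all }t\ge0. \tag{7}
$$

It is thus also relatively closed, and so is the whole ball. Letting $\mu\to0$ gives (7) at $\mu=0$. ∎

### A criterion for rigidity

A *Pick function* is an analytic function $F$ on the upper half-plane with $\operatorname{Im}F\ge0$. By Nevanlinna's theorem [16], it has the form

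$$
F(\lambda)=\alpha+\beta\lambda+\int_{\mathbb R}\frac{1+k\lambda}{k-\lambda}\,d\nu(k), \tag{8}
$$

where $\alpha\in\mathbb R$, $\beta\ge0$, and $\nu$ is a finite positive measure.

The next lemma adapts the multiplier method of [12, 13] so that no stability assumption is needed. Multipliers with real poles go back to Brockett and Willems [17]. The description of this class through Pick functions parallels that of certain Lévy exponents in [18].

**Lemma 7.** *Suppose that $\Lambda$ misses the imaginary axis and that some Pick function satisfies*

$$
\operatorname{Im}\big(F(i\omega)H(i\omega)\big)>0\quad\text{for all }\omega>0. \tag{9}
$$

*Then $(A_L,u)$ is $\mathcal K$-rigid.*

*Proof.* Let $M(\lambda)=\varepsilon-\lambda F(\lambda)$, so that $\operatorname{Re}(MH)=\varepsilon\operatorname{Re}H+\omega\operatorname{Im}(FH)$ at $\lambda=i\omega$. We have $H(0)>0$ by (2), and $H(\infty)=1$. Hence, for small $\varepsilon>0$,

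$$
\inf_{\omega>0}\operatorname{Re}\big(M(i\omega)H(i\omega)\big)>0. \tag{10}
$$

By (8),

$$
M(\lambda)=\varepsilon-\alpha\lambda-\beta\lambda^2+\int\Big(k\lambda+(1+k^2)\frac{\lambda}{\lambda-k}\Big)d\nu(k).
$$

At $\lambda=i\omega$ the integrand has modulus $\omega\sqrt{(1+k^2\omega^2)/(k^2+\omega^2)}\le1+\omega^2$. Thus $|M(i\omega)|\le C(1+\omega^2)$.

Let $\phi\in\mathcal K$ and $\psi(s)=s-\phi(s)$. Given a compactly supported Lipschitz function $s(t)$, put $v=\phi(s)$ and $w=\psi(s)$. We claim that their Fourier transforms satisfy

$$
\operatorname{Re}\int_0^\infty M(i\omega)\,\hat w\,\overline{\hat v}\,d\omega\ge0. \tag{11}
$$

Both $\phi$ and $\psi$ are nondecreasing and vanish at $0$, so $\int vw\,dt\ge0$ and $\int\dot v\dot w\,dt\ge0$. The function $\Phi(s)=\int_0^s\phi\,d\psi$ obeys

$$
\frac{d}{dt}\Phi(s(t))=v\dot w\ \ \text{a.e.},\qquad \Phi(s')-\Phi(s)\ge\phi(s)\big(\psi(s')-\psi(s)\big). \tag{12}
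$$

Integrating these relations, the second with $s=s(t)$ and $s'=s(t+\tau)$, gives $\int v\dot w\,dt=0$ and $\int v(t)\big(w(t)-w(t+\tau)\big)dt\ge0$ for every real $\tau$.

By Parseval's identity, (11) therefore holds when $M$ is replaced by any of $1$, $-\lambda^2$, $\pm\lambda$ or $1-e^{\lambda\tau}$. For imaginary $\lambda$ and $k\ne0$,

$$
\frac{\lambda}{\lambda-k}=\int_0^\infty e^{-r}\big(1-e^{\lambda r/k}\big)\,dr,
$$

so (11) follows by Fubini's theorem.

Now let $y$ be a bounded solution of (4). Let $\chi$ equal $1$ on $[-T,T]$, vanish for $|t|\ge T+1$, and be linear in between. Set $\tilde y=\chi y$, and form $v$ and $w$ from $s=e_1^{\sf T}\tilde y$. Then

$$
\dot{\tilde y}=A_L\tilde y+uv+d,\qquad \|d\|^2\le C\int_{T\le|t|\le T+1}|y|^2dt,
$$

where $\|\cdot\|$ is the $L^2$ norm and the constants $C$ do not depend on $T$.

Since $A_L$ is hyperbolic, $\|(i\omega I-A_L)^{-1}\|\le C/(1+|\omega|)$. Taking Fourier transforms gives

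$$
|\hat w+H\hat v|\le\frac{C|\hat d|}{1+|\omega|},\qquad \|v\|_{W^{1,2}}\le\|\tilde y\|_{W^{1,2}}\le C(\|v\|+\|d\|).
$$

Together with (10) and (11), these yield

$$
\|v\|^2\le C\int_0^\infty(1+\omega)|\hat d||\hat v|\,d\omega\le C\|d\|(\|v\|+\|d\|).
$$

Hence $\|v\|\le C\|d\|$, and so

$$
\int_{-T}^T|y|^2dt\le C\int_{T\le|t|\le T+1}|y|^2dt .
$$

The right side is bounded in $T$, so $y\in L^2$. The right side then tends to zero, so $y=0$. ∎

### Proof of Theorem 1

Since $0\notin\Lambda$, we have $\det A_L\det A_R>0$. By Lemmas 6 and 7, it is enough to find a Pick function that satisfies (9).

**Case (a).** With $r=\omega^2$, write

$$
(1+r)^{3-N}p_R(i\omega)p_L(-i\omega)=X(r)+i\omega Y(r).
$$

Here $X$ is a real monic cubic and $Y$ is real of degree at most two. The left side is a positive multiple of $H(i\omega)$. By (2), $X(0)>0$, and $Y(r)\ne0$ whenever $r>0$ and $X(r)\le0$.

If $X>0$ on $(0,\infty)$, take $F=-1/\lambda$. Otherwise

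$$
X(r)=(r+r_0)q(r),\qquad q(r)=(r-r_1)(r-r_2),\qquad r_0>0,\quad 0<r_1\le r_2,
$$

and $q>0$ at every real zero of $Y$.

Finsler's lemma [19] states that if a real quadratic form $Q_1$ is positive at every nonzero vector where another form $Q_2$ vanishes, then $Q_1+\kappa Q_2$ is positive definite for some $\kappa\in\mathbb R$. Apply it to the degree-two homogenizations of $q$ and $Y$. The hypothesis also holds at infinity, because $q$ is monic. We obtain $\kappa$ with $q+\kappa Y>0$ on $\mathbb R$.

Put $a=r_1r_2/r_0$ and $\theta=a+r_0+r_1+r_2$, so that $(r+a)(r+r_0)=q(r)+\theta r$. For the Pick function $F(\lambda)=\lambda+\theta\kappa-a/\lambda$,

$$
\omega\operatorname{Im}\big(F(i\omega)(X+i\omega Y)\big)=(r+a)X+\theta\kappa rY=q^2+\theta r(q+\kappa Y)>0 .
$$

The corresponding multiplier has the form introduced by Yakubovich [20], which also underlies [9].

**Case (b).** By (2), the principal square root of $H$ is analytic on the upper half-plane and has positive real part. Thus $F=iH^{-1/2}$ is a Pick function, and $FH=iH^{1/2}$ satisfies (9).

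**Case (c).** Rigidity is unaffected by reversing time, so assume $\Lambda\subset\mathcal S$. By (2), the principal argument of $H(e^{t+i\alpha})$ is harmonic in the strip $0<\alpha<2\pi/3$, is bounded in modulus by $\pi$, and vanishes on $\alpha=0$. It is therefore the Poisson integral of its boundary values $\xi(t)$ on $\alpha=2\pi/3$, where $|\xi|\le\pi$.

In a strip $0<\alpha<L$, the Poisson kernel of the upper edge at height $\pi/2$ is

$$
\frac1{2L}\,\frac{\sin(\pi^2/2L)}{\cosh(\pi t/L)+\cos(\pi^2/2L)} .
$$

For $L=2\pi/3$ and $L=\pi$ this gives

$$
P_1(t)=\frac{3}{4\pi\big(\sqrt2\cosh(3t/2)-1\big)},\qquad P_0(t)=\frac1{2\pi\cosh t},
$$

with integrals $3/4$ and $1/2$, respectively. In particular, $\arg H(ie^t)=(P_1*\xi)(t)$.

Let $h$ be the bounded harmonic function on the upper half-plane with boundary values $h(\pm e^t)=\xi(t)/2$. Then $|h|\le\pi/2$ and $h(ie^t)=(P_0*\xi)(t)$. Choose an analytic $\Psi$ with $\operatorname{Im}\Psi=\pi/2-h$. Then $F=e^\Psi$ is a Pick function, and

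$$
\arg(FH)(ie^t)=\tfrac\pi2+\big((P_1-P_0)*\xi\big)(t).
$$

So (9) holds if $\int|P_1-P_0|<\frac12$. Since $\int|P_1-P_0|=\frac54-2\int\min(P_0,P_1)$, it remains to show that

$$
\int\min(P_0,P_1)\,dt>\tfrac38 . \tag{13}
$$

The ratio

$$
\frac{P_0}{P_1}=\frac23\Big(\sqrt2\,\frac{\cosh(3t/2)}{\cosh t}-\frac1{\cosh t}\Big)
$$

increases with $|t|$. At $T=2\ln\frac53$ we have $\cosh T=\frac{353}{225}$ and $\cosh\frac{3T}2=\frac{8177}{3375}$, which give $0.96<P_1(T)/P_0(T)<1$. Hence $\min(P_0,P_1)$ is at least $0.96P_0$ on $[-T,T]$ and equals $P_1$ elsewhere.

Next, $\tanh\frac T2=\frac8{17}$ and $\tanh\frac{3T}4=\frac{49}{76}$, so

$$
\int_{-T}^TP_0=\frac2\pi\arctan\frac8{17}>\frac2\pi(0.435),\qquad
\int_{-T}^TP_1=\frac2\pi\arctan\frac{49(1+\sqrt2)}{76}<\frac2\pi .
$$

Here we used $\arctan x\ge x-x^3/3$ and $49(1+\sqrt2)/76<1.557<\tan1$. The integral in (13) therefore exceeds

$$
\tfrac34-\tfrac2\pi(1-0.96\times0.435)>0.379>\tfrac38 . \qquad∎
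$$

*Proof of Corollary 4.* Case (c) and Lemma 7 give $\mathcal K$-rigidity. By Lemma 5, (3) holds for all solutions of (4), uniformly in $\phi$. If $\phi$ is $C^1$, the origin is a sink with Jacobian $A_{\phi'(0)}$, and the open-and-closed argument of Lemma 6 gives (7) on all of $\mathbb R^N$. Such $\phi$ are dense in $\mathcal K$, and (7) passes to the limit. ∎

## 4. Bifurcation without Intersection

### Proof of Theorem 2

Rational frequency ratios are known to obstruct multipliers [14]. A single corner generates even harmonics, which suggests using a $1{:}2$ resonance. For $(z_1,z_2)\in\mathbb C^2$, let $s=\mu+\operatorname{Re}(z_1+z_2)$ and

$$
\begin{aligned}
\dot z_1&=iz_1+\varepsilon\big[-(3+\tfrac72i)z_1+\tfrac{3\pi}2(1+4i)|s|\big],\\
\dot z_2&=2iz_2+\varepsilon\big[-4z_2+\tfrac{3\pi}2(1-i)|s|\big].
\end{aligned} \tag{14}
$$

In the coordinates $x=(s,\operatorname{Im}z_1,\operatorname{Re}z_2,\operatorname{Im}z_2)$ this is a piecewise-linear system of the form (1). The equilibria of both pieces have $s=\mu(1+O(\varepsilon))$, so $\varrho^{\sf T}b\ne0$.

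The matrix $A_\sigma$ results from replacing $|s|$ by $(2\sigma-1)s$. At $\varepsilon=0$ its eigenvalues $\pm i$ and $\pm2i$ are simple. Their first-order perturbations are the diagonal entries in the coordinates $(z_1,\bar z_1,z_2,\bar z_2)$. The real parts are thus

$$
\varepsilon\big(-3+\tfrac{3\pi}4(2\sigma-1)\big)+O(\varepsilon^2),\qquad
\varepsilon\big(-4+\tfrac{3\pi}4(2\sigma-1)\big)+O(\varepsilon^2),
$$

uniformly in $\sigma$. Since $3\pi/4<3$, the path lies in the open left half-plane for small $\varepsilon>0$.

Set $\mu=1$. When $\varepsilon=0$, the solution with initial value $\zeta$ is $2\pi$-periodic and has $s_\zeta(t)=1+\operatorname{Re}(\zeta_1e^{it}+\zeta_2e^{2it})$. For $\zeta^*=(4,1-i)$,

$$
s_{\zeta^*}(t)=2\cos t\,(2+\cos t+\sin t).
$$

The only zeros in $[0,2\pi]$ are $\pi/2$ and $3\pi/2$, and they are simple. The flow is therefore analytic in $(t,\zeta,\varepsilon)$ near $(2\pi,\zeta^*,0)$.

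Variation of constants gives $z(2\pi)=\zeta+2\pi\varepsilon G(\zeta)+O(\varepsilon^2)$, where

$$
G_1=-(3+\tfrac72i)\zeta_1+(1+4i)W_1,\qquad G_2=-4\zeta_2+(1-i)W_2,\qquad W_k=\tfrac34\int_0^{2\pi}|s_\zeta|e^{-ikt}dt .
$$

The difference between $|s_\zeta|$ and $s_\zeta\operatorname{sgn}(\cos t)$ is $O(|\zeta-\zeta^*|)$ and is supported on a set of measure $O(|\zeta-\zeta^*|)$. Using $\operatorname{sgn}(\cos t)=\frac4\pi(\cos t-\frac13\cos3t+\cdots)$, we find, up to $O(|\zeta-\zeta^*|^2)$,

$$
W_1=3+\tfrac12(3\zeta_2-\bar\zeta_2),\qquad W_2=\tfrac12(3\zeta_1-\bar\zeta_1).
$$

At $\zeta^*$ these equal $4-2i$ and $4$, so $G(\zeta^*)=0$. In the coordinates $(\operatorname{Re}\zeta_1,\operatorname{Im}\zeta_1,\operatorname{Re}\zeta_2,\operatorname{Im}\zeta_2)$,

$$
J=DG(\zeta^*)=\begin{bmatrix}-3&\frac72&1&-8\\-\frac72&-3&4&2\\1&2&-4&0\\-1&2&0&-4\end{bmatrix},\qquad
\det(\lambda I-J)=\lambda\big(\lambda^3+14\lambda^2+\tfrac{257}4\lambda+63\big).
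$$

The kernel of $J$ is spanned by $(0,4,2,2)^{\sf T}$, which is the unperturbed vector field at $\zeta^*$. The roots $\lambda_j$ of the cubic have negative real parts, because its coefficients are positive and $14\cdot\frac{257}4>63$.

On the section $\Sigma=\{\operatorname{Im}z_1=0\}$, the return map near $\zeta^*$ is

$$
\mathcal P_\varepsilon(\zeta)=\zeta+2\pi\varepsilon\,\Pi_\zeta G(\zeta)+O(\varepsilon^2),
$$

where $\Pi_\zeta$ projects onto $\Sigma$ along the unperturbed vector field. The derivative of $\Pi_\zeta G(\zeta)$ at $\zeta^*$ is $\Pi_{\zeta^*}J|_\Sigma$, whose eigenvalues are the $\lambda_j$.

The implicit function theorem, applied to $(\mathcal P_\varepsilon-\mathrm{id})/\varepsilon$, gives a fixed point with multipliers $1+2\pi\varepsilon\lambda_j+o(\varepsilon)$. For small $\varepsilon>0$, system (14) with $\mu=1$ therefore has a hyperbolic attracting periodic orbit that crosses $s=0$ transversally. Fix such an $\varepsilon$. For $N>4$, append the equations $\dot x_j=-x_j$.

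Such an orbit persists under $C^1$-small changes of the two pieces, and so exists for an open set of $(A_L,u,b)$. Finally, for any system (1), the scaled pieces $\mu^{-1}f^{(i)}(\mu x;\mu)$ converge to $b+A_ix$ in $C^1$ on compact sets as $\mu\to0^+$. The orbit thus also persists under nonlinear terms. ∎

### The saddle at the collision

One might hope to strengthen Theorem 1(a) to a Hartman–Grobman theorem at $\mu=0$. This is not possible.

**Proposition 8.** *For small $\varepsilon>0$, the system*

$$
\dot s=x_2,\qquad \dot x_2=x_3+s-10s^+,\qquad \dot x_3=\varepsilon s-\mu
$$

*satisfies the hypotheses of Theorem 1(a), but at $\mu=0$ it is not topologically equivalent near the origin to any hyperbolic linear system.*

*Proof.* The polynomial $p_\sigma=\lambda^3+(10\sigma-1)\lambda-\varepsilon$ has real part $-\varepsilon$ on the imaginary axis, and the equilibrium has $s=\mu/\varepsilon$. So the hypotheses hold.

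Let $\mu=0$. The matrix $A_L$ has two distinct negative eigenvalues and one positive eigenvalue, with eigenvectors $-(1,\lambda,\varepsilon/\lambda)^{\sf T}$. Hence the stable set contains a planar sector of orbits in $s<0$, and the unstable set contains a ray. An equivalent linear system would thus have a stable plane and an unstable line.

We next find an invariant cone. For $\varepsilon=0$ and $0<m<1$, the orbit through $(0,m,1)$ is periodic and crosses $s=0$ twice, transversally. For any $\varepsilon$, the function $\frac12x_2^2-\frac12s^2+5(s^+)^2-x_3s$ has derivative $-\varepsilon s^2$. One revolution therefore changes $(x_2/x_3)^2$ by $-2\varepsilon I(m)+O(\varepsilon^2)$, where

$$
I(m)=\oint(s^2+m^2s)\,dt
$$

is taken along the unperturbed orbit.

As $m\to0$, the orbit tends to $s=(1-\cos3t)/9$, so $I>0$ for small $m$. The left arc is $s=\cosh t/\cosh T-1$, $|t|\le T$, with $\tanh T=m$. It contributes $3T(1-m^2)-3m+2m^3$, which tends to $-1$ as $m\to1$.

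The right arc solves $\ddot s=1-9s$ for a time less than $2\pi/3$. On it $s\le(1+\sqrt{10})/9<\frac12$ and $\int s\,dt<(2\pi/3+2)/9<\frac12$, so it contributes less than $\frac34$. Hence $I$ changes sign, and for small $\varepsilon$ some ray returns to itself.

This ray sweeps out a cone over a simple closed curve, that is, a topological plane through the origin. The return map scales the ray by a factor that differs from $1$, by Theorem 1. If the equivalence existed, the cone could not lie in the one-dimensional unstable set, so it would lie in the stable set. By invariance of domain it would then contain a neighborhood of the origin in the local stable set. But it misses the sector above, whose orbits never reach $s=0$. ∎

## 5. Intersection without Bifurcation

### Proof of Theorem 3(i)

This is a standard continuation argument. The Conley index of an isolating neighborhood is unchanged by small perturbations of the flow, and the index of a hyperbolic equilibrium with $n$ unstable directions is the pointed $n$-sphere [21].

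If the collision is trivial, a small closed ball is isolating for all small $\mu$. The equilibrium of each piece is admissible for one sign of $\mu$, and is then the maximal invariant set in the ball. The two unstable dimensions therefore agree.

For $N\le2$, the real monic polynomials with no imaginary root and a given number of unstable roots form a convex set. This is clear for $N=1$. For $\lambda^2+a_1\lambda+a_0$ the sets are $\{a_0<0\}$ and $\{a_0>0,\ \pm a_1>0\}$. Since $p_\sigma$ is affine in $\sigma$, equal unstable dimensions imply that $\Lambda$ misses the imaginary axis. ∎

### Proof of Theorem 3(ii)

We construct a rigid pair whose path is tangent to the axis, and then perturb it.

Let $m=\lfloor(N-1)/2\rfloor$, and let $q$ be a real polynomial of degree $m$ with distinct positive roots $r_1,\dots,r_m$. Let $X$ be a real monic polynomial of degree $N$ with $X(0)>0$ and all $X(r_j)<0$. One choice is $(r+1)^{N-2}(r-\alpha)(r-\beta)$ with $0<\alpha<r_j<\beta$. Put $Y=q^2$ and

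$$
Q(\lambda)=X(-\lambda^2)+\lambda Y(-\lambda^2).
$$

For $\omega\ge0$, the value $Q(i\omega)$ is nonzero and lies in the closed upper half-plane. Its argument is $0$ at $\omega=0$ and tends to $0$ as $\omega\to\infty$. By the argument principle, $Q$ has $N$ roots on each side of the imaginary axis. Hence

$$
Q(\lambda)=p_R(\lambda)p_L(-\lambda) \tag{15}
$$

for real monic Hurwitz polynomials $p_L$ and $p_R$ of degree $N$. They are distinct because $Y\ne0$.

With $D=d/dt$, consider the scalar equation

$$
p_L(D)\eta=\phi(s),\qquad s=(p_L-p_R)(D)\eta .
$$

Choose linear coordinates $y$ for $(\eta,\dots,\eta^{(N-1)})$ with first component $s$. The equation then has the form (4), with characteristic polynomials $p_L$ and $p_R$. We show that it is $\mathcal K_0$-rigid. This is clear for $\phi_{\pm\infty}$, so let $\phi=\phi_c$.

As before, put $v=\phi(s)=p_L(D)\eta$ and $w=s-v=-p_R(D)\eta$. For real polynomials $a$ and $b$, repeated integration by parts reduces $a(D)\eta\cdot b(D)\eta$, modulo a total derivative, to $\sum c_j(\eta^{(j)})^2$, where $\sum c_j\omega^{2j}=\operatorname{Re}\big(a(-i\omega)b(i\omega)\big)$. This device is used in [17].

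For $v\dot w$ the resulting polynomial is $\omega^2Y(\omega^2)=|R(i\omega)|^2$, where $R(\lambda)=\lambda q(-\lambda^2)$ has degree at most $N$. Thus $v\dot w=(R(D)\eta)^2+\dot B$ almost everywhere, for a quadratic form $B$ in $\eta,\dots,\eta^{(N)}$. The function $V=\Phi(s)-B$ is continuous in the state and vanishes at the origin. By (12),

$$
\dot V=(R(D)\eta)^2 .
$$

Suppose that $V$ is constant on a bounded solution. Then $R(D)\eta=0$, so $v$ is analytic in $t$. If $s<-c$ at some time, then $v$ is constant on an interval, hence on $\mathbb R$, and so $s\le-c$ always. In any case the solution stays in one closed half-space.

Consequently $\dot y$ is a bounded solution of a hyperbolic linear system, so $\dot y=0$. An equilibrium of (4) satisfies $A_\sigma y=0$ for some $\sigma\in[0,1]$, and $p_\sigma(0)>0$. Therefore $y=0$.

On an arbitrary bounded solution, $V$ is monotone, and so is constant on each of the $\alpha$- and $\omega$-limit sets. Both sets must then be $\{0\}$. Hence $V\equiv0$ on the solution, and $y=0$. This proves rigidity.

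Now replace $Y$ by $q^2-\varepsilon$. The factors in (15), and the matrices, vary continuously with $\varepsilon$. For small $\varepsilon>0$, each $r_j$ splits into two simple positive roots of $Y$ at which $X<0$. At each of these $2m$ values of $\omega^2$,

$$
H(i\omega)<0,\qquad \operatorname{Re}H'(i\omega)=\frac{d}{d\omega}\operatorname{Im}H(i\omega)\ne0 .
$$

Near $i\omega$ the path is given by $H(\lambda)=1-1/\sigma$. Thus $d\lambda/d\sigma=1/(\sigma^2H'(\lambda))$ has nonzero real part, and the crossing is transversal. Transversal crossings persist for all nearby matrices, and Lemma 6 applies to these matrices when $\varepsilon$ is small. ∎

To see that the count is maximal, define $X$ and $Y$ by (15) for any two Hurwitz matrices. If $Y\equiv0$, then $H(i\omega)$ is real and nonzero, hence positive, and there are no intersections. Otherwise there are at most $\deg Y\le N-1$ of them on the positive half-axis. If all are transversal, their number is even.

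For an explicit example with $N=3$, take

$$
p_L=\lambda^3+4\lambda^2+4\lambda+15+\varepsilon,\qquad p_R=\lambda^3+2\lambda^2+2\lambda+3+\varepsilon .
$$

At $\varepsilon=0$ we have $Y=2(r-3)^2$ and $X(3)=-12$. The collision is thus trivial for small $\varepsilon>0$, although $A_\sigma$ is unstable whenever $(2\sigma-1)^2<\varepsilon$.

## 6. Discussion

The eigenvalue path decides whether a collision is a bifurcation in one and two dimensions. In three dimensions it still gives a valid test for the absence of new invariant sets. If instead every topological change at the single value $\mu=0$ is counted as a bifurcation, then Proposition 8 shows that even this test fails. From four dimensions on, a resonance can create an attractor that the path does not detect. The number of intersections is also no general measure of complexity, since it can be maximal for a trivial collision.

A criterion for all dimensions survives when the path is real or sufficiently damped. We do not claim that the damping ratio $1/2$ is optimal. Theorems 1 and 2 show that the best dimension-independent threshold lies in $(0,\frac12]$, and its value is unknown. For saddles, we do not know whether the real axis in Theorem 1(b) can be widened to a double sector that is independent of $N$. We have also not treated the corresponding questions for border collisions of maps.
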